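\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\X{\mathbb{X}}
\newcommand\EXP{\mathbb{E}}
\newcommand\PR{\mathbb{P}}
\newcommand\B{\mathcal{B}}
\newcommand\F{\mathcal{F}}
\newcommand\IND{\mathbf{1}}
\newcommand\BLANK{\mathfrak{E}}

\begin{document}

\title{A direct proof of the optimality of threshold strategies for remote
estimation of autoregressive Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof of the structural theorem of Chakravorty and
Mahajan is presented. The theorem concerns a scalar autoregressive source with
symmetric unimodal innovations and a sensor that pays for each transmission.
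It states that a Kalman-like estimator and a constant transmission threshold
are jointly optimal, under both the discounted and the long-term average
criteria. We fix an arbitrary estimator and show by backward induction that
the sensor's gain from remaining silent is less concentrated than one fixed
bounded function. The convolution inequality needed for the induction is
proved by cutting a rectangle into hooks. Real-valued and integer-valued
sources are treated together, and no conditional distributions appear. The
trade-off curves for costly and constrained communication follow as
consequences. The theorem was also claimed for integer-valued sources with
gain $|a|\ge2$. We show that it is false for every such gain and every
discount factor, and we prove it in all the other cases.
\end{abstract}

\section{Introduction}

\subsection{Motivation and literature overview}

A battery-powered sensor that reports to a remote estimator has to decide when
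a measurement is worth sending. The design problem is difficult because
silence carries information. What the estimator should infer from silence
depends on the transmission rule, and the best transmission rule depends on
that inference. Finding the best transmitter for a given estimator, as
in~\cite{XH}, is a Markov decision problem. The hard part is to show that no
other estimator does better with a transmitter designed for it.

For autoregressive sources with symmetric unimodal innovations, Chakravorty
and Mahajan~\cite[Theorem~1]{CM} state that the Kalman-like estimator and a
time-invariant threshold are jointly optimal over an infinite horizon. Their
characterization of the trade-offs between communication and distortion rests
on this theorem. Two approaches to such results have been developed.

The first approach compares conditional distributions of the source.
In~\cite{HMY}, it is introduced for paging and registration of a random walk,
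using majorization and rearrangement inequalities. In~\cite{LM}, it is applied
to finite horizon estimation of a real-valued autoregressive source.
In~\cite{NBTV}, it is combined with a dynamic program on the estimator's
beliefs, for a random walk on the integers and for Gaussian sources. Programs
on beliefs are also used in the extensions to unreliable
channels~\cite{CM2,DSB}.

The second approach fixes the estimator. In~\cite{MH}, the sensor's dynamic
program is solved for an arbitrary bias of the estimator, and a Lyapunov
argument shows that alternating best responses drive the bias to zero. That
argument is for a finite horizon, a real-valued source and quadratic
distortion. A finite horizon linear-quadratic control version of the problem
is studied in~\cite{EKE}.

In~\cite{CM}, the finite horizon theorem is imported from~\cite{LM,NBTV,MH}.
The majorization lemmas are extended to countable supports, a discounted
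dynamic program is analyzed, and general average cost theorems for Markov
decision processes are then invoked.

In this paper, we start from the sensor's problem for a fixed estimator, as
in~\cite{MH} and~\cite[Lemma~1]{NBTV}. We borrow from~\cite{HMY} the idea of a
concentration order that is preserved by convolution, but we apply it to value
functions. One induction then bounds the cost of every pair of strategies.

\subsection{Contributions}

\begin{itemize}
\item We prove the structural theorem for real-valued sources with any gain
  $a$ and for integer-valued sources with $|a|\le1$, for all discount factors
  $\beta\in(0,1]$. The proof is contained in Section~\ref{sec:proof}. Apart
  from basic integration theory, it uses only Banach's fixed point theorem,
  Helly's selection theorem and the elementary renewal theorem.
\item For integer-valued sources with $|a|\ge2$, we give a counterexample to
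  joint optimality. We also prove what remains true there: a constant
  threshold is a best response to the Kalman-like estimator.
\item We recover the two trade-off curves of~\cite{CM}, with a formula for a
  communication cost at which a given threshold is optimal.
\end{itemize}

The convolution inequality that we use (Lemma~\ref{lem:conv}) is not new. It
is a form of the inequalities of Riesz~\cite{Riesz} and of Hardy, Littlewood
and P\'olya~\cite[Ch.~X]{HLP}. Our proof of it uses the symmetric chain
decomposition of a product of two chains~\cite{BTK}. A link between the
Sperner property of such products and majorization for sums of integer-valued
random variables is developed in~\cite{MWW}.

\subsection{Notation}

The state space $\X$ is $\mathbb Z$ or $\mathbb R$. On $\mathbb Z$, integrals
are sums and $|A|$ is the number of points of $A$. On $\mathbb R$, both refer
to Lebesgue measure. Intervals are intersected with $\X$, and all sets and
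functions are Borel. For $m\in\X_{\ge0}$, let $I_m=(-m/2,m/2]$, so that
$|I_m|=m$ in both cases. A \emph{centered interval} is a set $[-b,b]$ with
$b\in\X_{\ge0}$.

The words increasing and decreasing are used in the weak sense. A function is
\emph{unimodal} if it is even and decreasing on $\X_{\ge0}$. We write $z^+$ for
$\max\{z,0\}$ and $X_{0:t}$ for $(X_0,\dots,X_t)$.

\section{Model and problem formulation}

\subsection{Model}

The source starts at $X_0=0$ and evolves as $X_{t+1}=aX_t+W_t$, where $a\in\X$
and the $W_t$ are i.i.d. As in~\cite{CM}, there are two models.
\begin{itemize}
\item \textbf{Model A:} $\X=\mathbb Z$, and $W_t$ has a unimodal mass function
  $p$ with $p_0<1$.
\item \textbf{Model B:} $\X=\mathbb R$, and $W_t$ has a unimodal density
  $\phi$.
\end{itemize}
The sensor chooses $U_t=f_t(X_{0:t},U_{0:t-1})\in\{0,1\}$. The estimator
receives $Y_t=X_t$ if $U_t=1$ and the blank symbol $Y_t=\BLANK$ if $U_t=0$. It
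outputs $\hat X_t=g_t(Y_{0:t})\in\X$. The strategies $f$ and $g$ may also
depend on a random seed that is independent of the source.

The distortion $d\colon\X\to\mathbb R$ is even and increasing on $\X_{\ge0}$,
with $d(0)=0$ and $d(e)>0$ for $e\ne0$. In Model~B it is continuous. The
differentiability of $d$ and $\phi$, assumed in~\cite{CM}, is not needed.

\subsection{Performance measures}

For $\beta\in(0,1)$, let
\[
  D_\beta(f,g)=(1-\beta)\sum_{t\ge0}\beta^t\,\EXP\, d(X_t-\hat X_t),\qquad
  N_\beta(f,g)=(1-\beta)\sum_{t\ge0}\beta^t\,\EXP\, U_t .
\]
For $\beta=1$, replace $(1-\beta)\sum_{t\ge0}\beta^t$ in each expression by
$\limsup_{T\to\infty}\frac1T\sum_{t<T}$.

\subsection{Problem formulations}

\begin{problem}[Costly communication]\label{P1}
Given $\lambda>0$, minimize
$C_\beta(f,g;\lambda)=D_\beta(f,g)+\lambda N_\beta(f,g)$ over all $(f,g)$. The
infimum is denoted by $C^*_\beta(\lambda)$.
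\end{problem}

\begin{problem}[Constrained communication]\label{P2}
Given $\alpha\in(0,1)$, minimize $D_\beta(f,g)$ over all $(f,g)$ with
$N_\beta(f,g)\le\alpha$. The infimum is denoted by $D^*_\beta(\alpha)$.
\end{problem}

\section{The main results}

\subsection{Structure of optimal strategies}

The Kalman-like estimator $g^*$ sets $\hat X_t=X_t$ if $U_t=1$ and
$\hat X_t=a\hat X_{t-1}$ otherwise, with $\hat X_{-1}=0$. Under $g^*$, the
error process $E_t=X_t-a\hat X_{t-1}$ satisfies
\begin{equation}\label{eq:error}
  E_0=0,\qquad X_t-\hat X_t=(1-U_t)E_t,\qquad E_{t+1}=a(1-U_t)E_t+W_t .
\end{equation}
The threshold strategy $f^{(k)}$ transmits if and only if $|E_t|\ge k$. As
in~\cite{CM}, the value $k=\infty$ is allowed and means never transmitting. We
refer to the following condition.
\begin{itemize}
\item[(G)] The source follows Model~B, or it follows Model~A with $|a|\le1$.
\end{itemize}

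\begin{theorem}[Structural result]\label{thm:main}
For every $\beta\in(0,1]$ and $\lambda>0$, there is a threshold
$k\in\X_{>0}\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item In both models and for every $a$, the strategy $f^{(k)}$ minimizes
  $C_\beta(f,g^*;\lambda)$ over all $f$.
\item Under (G), the pair $(f^{(k)},g^*)$ is optimal for Problem~\ref{P1}.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Section~\ref{sec:example} shows that
no gain can be added to (G).

\subsection{Performance of generic threshold-based strategies}

It is convenient to allow real thresholds $\kappa\ge1$ in Model~A. At each
time, $f^{(\kappa)}$ is then silent with probability $\sigma(E_t)$, where
$\sigma(e)=\min\{1,(\kappa-|e|)^+\}$, using independent coins. It randomizes
only at $|e|=\lfloor\kappa\rfloor$. In Model~B, let $\kappa>0$ and
$\sigma(e)=\IND\{|e|<\kappa\}$. Write $D^{(\kappa)}_\beta$ and
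$N^{(\kappa)}_\beta$ for the performance of $(f^{(\kappa)},g^*)$.

Start the source at $X_0=e$, and let $\tau$ be the first time $t\ge1$ at which
this rule, applied to $X_t$, transmits. Define
\[
  L^{(\kappa)}_\beta(e)=\EXP_e\sum_{t<\tau}\beta^td(X_t),\qquad
  M^{(\kappa)}_\beta(e)=\EXP_e\sum_{t<\tau}\beta^t,\qquad
  \alpha_c=\beta\,\PR(W_0\ne0).
\]

\begin{proposition}[Renewal relationships; cf.~{\cite[Theorem~2]{CM}}]
\label{prop:renewal}
We have $N^{(\kappa)}_\beta=1/M^{(\kappa)}_\beta(0)-(1-\beta)$. If
$M^{(\kappa)}_\beta(0)<\infty$, then
$D^{(\kappa)}_\beta=L^{(\kappa)}_\beta(0)/M^{(\kappa)}_\beta(0)$. As $\kappa$
grows, $N^{(\kappa)}_\beta$ decreases continuously from $\alpha_c$ to $0$.
\end{proposition}

\subsection{Results for costly and constrained communication}

By Theorem~\ref{thm:main}, under (G) we have
$C^*_\beta(\lambda)=\min_k[D^{(k)}_\beta+\lambda N^{(k)}_\beta]$. Hence
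$C^*_\beta$ is increasing, concave and continuous. For $k\in\X_{>0}$ with
$M^{(k)}_\beta(0)<\infty$, define
\begin{equation}\label{eq:index}
  \lambda^{(k)}_\beta=M^{(k)}_\beta(0)\,
  \frac{L^{(k)}_\beta(k)}{M^{(k)}_\beta(k)}-L^{(k)}_\beta(0).
\end{equation}
This is an index of the type introduced by Gittins~\cite{Gittins} and
Whittle~\cite{Whittle}; see~\cite{OS} for Whittle indices in continuous-time
remote estimation.

\begin{theorem}\label{thm:costly}
Under (G), the numbers $\lambda^{(k)}_\beta$ are positive and increasing in
$k$, and $(f^{(k)},g^*)$ is optimal for Problem~\ref{P1} at
$\lambda=\lambda^{(k)}_\beta$. Moreover:
\begin{enumerate}
\item In Model~A, $f^{(\kappa)}$ is optimal at $\lambda^{(k)}_\beta$ for every
  $\kappa\in[k,k+1]$. In particular,
  \[
    D^{(k+1)}_\beta-D^{(k)}_\beta
    =\lambda^{(k)}_\beta\big(N^{(k)}_\beta-N^{(k+1)}_\beta\big).
  \]
  With $\lambda^{(0)}_\beta=0$, the strategy $f^{(k)}$ is optimal on
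  $[\lambda^{(k-1)}_\beta,\lambda^{(k)}_\beta]$, so $C^*_\beta$ is affine
  there.
\item In Model~B,
  $\partial_kD^{(k)}_\beta+\lambda^{(k)}_\beta\,\partial_kN^{(k)}_\beta=0$
  wherever the derivatives exist.
\item If $\lambda$ exceeds every $\lambda^{(k)}_\beta$, it is optimal never to
  transmit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:constrained}
Assume (G). If $\alpha\ge\alpha_c$, then $D^*_\beta(\alpha)=0$. If
$\alpha<\alpha_c$, there is a $\kappa$ with $N^{(\kappa)}_\beta=\alpha$, and
for any such $\kappa$ the pair $(f^{(\kappa)},g^*)$ is optimal for
Problem~\ref{P2}. In both cases,
\begin{equation}\label{eq:dual}
  D^*_\beta(\alpha)=\sup_{\lambda>0}\big[C^*_\beta(\lambda)-\lambda\alpha\big],
\end{equation}
so $D^*_\beta$ is decreasing, convex and continuous. In Model~A, it
interpolates linearly between the points $(N^{(k)}_\beta,D^{(k)}_\beta)$,
$k=1,2,\dots$
\end{theorem}

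Proposition~\ref{prop:renewal} and these two theorems are proved in
Section~\ref{sec:tradeoffs}.

\begin{remark}
In Model~A, $N^{(\kappa)}_\beta$ need not be affine for $\kappa\in[k,k+1]$. The
interpolation weight in~\cite[Theorem~4]{CM} is the right one for a single
coin toss between $f^{(k)}$ and $f^{(k+1)}$ at time $0$. If a coin is tossed at
every visit to $\pm k$, its bias should be found from
$N^{(\kappa)}_\beta=\alpha$.
\end{remark}

\subsection{An example for Model~A: gains $|a|\ge2$}\label{sec:example}

\begin{example}\label{ex}
Let $a$ be an integer with $|a|\ge2$, and let $\beta\in(0,1]$. Let $W_t$ be
uniform on the $\nu=2|a|-1$ integers $w$ with $|w|<|a|$. Take
$d(e)=\IND\{e\ne0\}$ and $\lambda=\nu/(\nu-\beta)$.
\end{example}

\begin{proposition}\label{prop:counter}
In Example~\ref{ex}, $C^*_\beta(\lambda)<\min_fC_\beta(f,g^*;\lambda)$.
\end{proposition}

The proof is in Section~\ref{sec:proof-example}. For $a=2$ and $\beta=1$, the
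best cost with $g^*$ is $1$, whereas a periodic pair of strategies has cost
$53/54$. The example satisfies all the assumptions of~\cite{CM}. The finite
horizon result quoted there for Model~A is proved in~\cite{NBTV} for $a=1$.

\section{Proof of the structural result: Theorem~\ref{thm:main}}
\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item We construct a bounded unimodal function $H$ that measures the gain from
  silence under $g^*$.
\item We read off from $H$ the best cost under $g^*$ and a threshold that
  attains it.
\item We show that the gain from silence under any other estimator is less
  concentrated than $H$, so that the same cost is a lower bound.
\end{enumerate}

\subsection{Preliminary results}

Let $\B v(e)=\EXP\, v(ae+W_0)$. A non-negative function is the integral of the
indicators of its superlevel sets. Applying this to $p$ or $\phi$ gives:
\begin{itemize}
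\item[(P1)] The law of $W_0$ is a mixture of uniform laws on centered
  intervals.
\end{itemize}
Up to null sets, the non-empty superlevel sets of a unimodal function are
centered intervals or $\X$. If $K$ is such a set and $J$ is a centered
interval, then $|K\cap(z+J)|$ is unimodal in $z$. Hence:
\begin{itemize}
\item[(P2)] If $v$ is bounded, non-negative and unimodal, then so is $\B v$.
\end{itemize}

\begin{definition}
A \emph{potential} is a pair $(r,H)$, with $r$ a real number and $H$ a bounded
unimodal function, such that $H(0)>0$ and
\begin{equation}\label{eq:H}
  H=q^+,\qquad\text{where}\quad q=r-d+\beta\B H .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:exist}
For every $\beta\in(0,1]$ and $\lambda>0$, there is a potential with
$H(0)=\lambda$.
\end{lemma}

\begin{IEEEproof}
Let $\beta<1$ and $r\ge0$. By (P2), the map $v\mapsto(r-d+\beta\B v)^+$ sends
the complete space of bounded non-negative unimodal functions to itself. It is
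a $\beta$-contraction in the sup-norm. Its fixed point $H_r$ satisfies
$\|H_r-H_{r'}\|_\infty\le|r-r'|/(1-\beta)$. Since $H_0=0$ and
$H_\lambda(0)\ge\lambda$, some $r\in[0,\lambda]$ has $H_r(0)=\lambda$.

For $\beta=1$, take such potentials along a sequence $\beta_n\uparrow1$. The
numbers $r$ and the functions $H$ take values in $[0,\lambda]$. By Helly's
theorem, a uniformly bounded sequence of monotone functions has a pointwise
convergent subsequence. So the pairs converge along a subsequence, and bounded
convergence preserves~\eqref{eq:H}.
\end{IEEEproof}

For the rest of this section, fix any potential with $H(0)=\lambda$ and put
$\rho=r-(1-\beta)\lambda$. Then $q$ is unimodal, and
\begin{equation}\label{eq:reset}
  0\le H\le\lambda=q(0)=r+\beta\B H(0).
\end{equation}

Let $c_t=\lambda U_t+d(X_t-\hat X_t)$, and let $\F_t$ be generated by $X_{0:t}$
and the seed. Suppose that $Z_t\in[0,\lambda]$ are random variables such that
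\begin{equation}\label{eq:step}
  r-c_t+\beta\,\EXP[Z_{t+1}\mid\F_t]\le Z_t,\qquad 0\le t<T .
\end{equation}
Multiplying by $\beta^t$, taking expectations and summing gives
\begin{equation}\label{eq:sum}
  \sum_{t<T}\beta^t(r-\EXP c_t)\le\EXP Z_0-\beta^T\EXP Z_T\le\lambda .
\end{equation}
If the sum on the left is at most $\lambda$ for every $T$, then
$C_\beta(f,g;\lambda)\ge\rho$. To see this, multiply by $1-\beta$ when
$\beta<1$, or divide by $T$ when $\beta=1$, and let $T\to\infty$.

\subsection{The Kalman-like estimator}

\begin{lemma}\label{lem:kalman}
For every $f$, we have $C_\beta(f,g^*;\lambda)\ge\rho$. Equality holds for any
time-homogeneous, possibly randomized, rule based on $E_t$ that is silent when
$q(E_t)>0$ and transmits when $q(E_t)<0$.
\end{lemma}

\begin{IEEEproof}
Take $Z_t=H(E_t)=\max\{q(E_t),0\}$. By \eqref{eq:error} and~\eqref{eq:reset},
the left side of~\eqref{eq:step} equals $q(E_t)$ if $U_t=0$ and equals $0$ if
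$U_t=1$. So \eqref{eq:step} holds, and the lower bound follows.

For a rule as in the statement, \eqref{eq:step} is an equality. The sum
in~\eqref{eq:sum} therefore equals $\lambda-\beta^T\EXP H(E_T)$. For $\beta<1$
this gives $C_\beta=\rho$. For $\beta=1$ it gives
$\frac1T\sum_{t<T}\EXP c_t\to r$. Since $C_1$ is a sum of two upper limits, it
remains to check that one of them is a limit. The transmission times form a
(possibly terminating) renewal process, so $\frac1T\sum_{t<T}\EXP U_t$
converges by the elementary renewal theorem.
\end{IEEEproof}

\subsection{Arbitrary estimators}

\begin{definition}
We write $u\prec v$ if $\int_Au\le\int_{I_{|A|}}v$ for every bounded set
$A\subset\X$.
\end{definition}

Among all sets of size $m$, the set $I_m$ consists of points nearest to $0$.
Hence $-d(\,\cdot-z)\prec-d$ for every $z\in\X$.

\begin{lemma}\label{lem:conv}
Assume (G). If $u$ is bounded and $u\prec H$, then $\B u\le\B H(0)$ everywhere
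and $\B u\prec\B H$.
\end{lemma}

\begin{IEEEproof}
By (P1), we may assume that $W_0$ is uniform on $J=[-b,b]$. Let $\ell=|J|$. The
first claim is the inequality $\int_{ae+J}u\le\int_JH$, which is an instance of
$u\prec H$. For $a=0$, it implies the second claim.

Let $A$ be bounded, with $|A|=m>0$. We show that
\begin{equation}\label{eq:riesz}
  \int_A\int_Ju(x+y)\,dy\,dx\le\int_{I_m}\int_JH(x+y)\,dy\,dx .
\end{equation}
List $A$ in increasing order and $J$ in decreasing order:
\[
  x_i=\inf\{x:|A\cap(-\infty,x]|>i\},\quad i\in[0,m);\qquad
  y_j=b-j,\quad j\in[0,\ell).
\]
These maps are strictly monotone and carry the measure on the index intervals
to the measure on $A$ and on $J$. (On $\mathbb R$, the first is the quantile
function of $A$.) So the left side of~\eqref{eq:riesz} is the integral of
$u(x_i+y_j)$ over the rectangle $[0,m)\times[0,\ell)$.

Cut the rectangle into the hooks $\min\{i,j\}=s$, for $s\in[0,\min\{m,\ell\})$.
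Hook $s$ has the two arms $\{i=s,\ j\ge s\}$ and $\{j=s,\ i>s\}$. Up to null
sets, the map $(i,j)\mapsto x_i+y_j$ carries them onto the two parts of
\[
  B_s=[x_s-b,\;x_s+b-s]\ \cup\ \big(b-s+A\cap(x_s,\infty)\big).
\]
The two parts are disjoint, because the second lies to the right of $x_s+b-s$.
Thus $|B_s|=n_s$, where $n_s=m+\ell-2s$ on $\mathbb R$ and $n_s=m+\ell-2s-1$ on
$\mathbb Z$. This size depends on $A$ only through $m$. By Fubini's theorem and
$u\prec H$,
\[
  \int_A\int_Ju(x+y)\,dy\,dx=\int\Big(\int_{B_s}u\Big)ds
  \le\int\Big(\int_{I_{n_s}}H\Big)ds .
\]
When $A=I_m$, the set $B_s$ is an interval with the same midpoint as $I_m$, so
it equals $I_{n_s}$ up to a null set. The same decomposition therefore shows
that the last integral is the right side of~\eqref{eq:riesz}. This
proves~\eqref{eq:riesz}.

Finally, let $a\ne0$. Under (G), multiplication by $a$ is a bijection of $\X$
that scales sizes by $|a|$. Put $w(x)=\ell^{-1}\int_JH(x+y)\,dy$, which is an
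even function. Applying~\eqref{eq:riesz} to the set $aA$ gives
\[
  \int_A\B u\le\frac1{|a|}\int_{I_{|a|m}}w=\int_{I_m}w(ax)\,dx
  =\int_{I_m}\B H .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
Under (G), we have $C_\beta(f,g;\lambda)\ge\rho$ for every pair $(f,g)$.
\end{lemma}

\begin{IEEEproof}
Fix $T$. It suffices to bound the sum in~\eqref{eq:sum} by $\lambda$. By
conditioning on the seed, we may assume that $f$ and $g$ are deterministic.

For each string $y$ of $t\le T$ channel symbols, we define a function $u_y$ on
$\X$. Let $y\BLANK$ denote $y$ followed by a blank. Put $u_y=0$ if $t=T$, and
otherwise put
\begin{equation}\label{eq:u}
  u_y(x)=\Big[r-d\big(x-g_t(y\BLANK)\big)+\beta\B u_{y\BLANK}(x)\Big]^+ .
\end{equation}
These functions are bounded and jointly measurable in $(x,y)$.

We claim that $u_y\prec H$ for all $y$. This is clear for $t=T$. Suppose that
it holds for $y\BLANK$. Given a bounded set $A$, let $A'=A\cap\{u_y>0\}$. On
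$A'$, the positive part in~\eqref{eq:u} can be dropped. Using
$-d(\,\cdot-z)\prec-d$ and Lemma~\ref{lem:conv}, and then $q\le H$ and $H\ge0$,
we get
\[
  \int_Au_y=\int_{A'}u_y\le\int_{I_{|A'|}}(r-d+\beta\B H)\le\int_{I_{|A|}}H .
\]
The claim follows by backward induction. By Lemma~\ref{lem:conv}
and~\eqref{eq:reset},
\begin{equation}\label{eq:cap}
  r+\beta\B u_y(x)\le\lambda\qquad\text{for all $x$ and $y$.}
\end{equation}
Together with~\eqref{eq:u}, this gives $0\le u_y\le\lambda$.

Now take $Z_t=u_{Y_{0:t-1}}(X_t)$, so that
$\EXP[Z_{t+1}\mid\F_t]=\B u_{Y_{0:t}}(X_t)$. If $U_t=0$, the left side
of~\eqref{eq:step} is the bracket in~\eqref{eq:u}, which is at most $Z_t$. If
$U_t=1$, then $c_t\ge\lambda$, and by~\eqref{eq:cap} the left side is at most
$0\le Z_t$. Thus \eqref{eq:step} holds, and so does~\eqref{eq:sum}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take the potential given by Lemma~\ref{lem:exist}. The function $q$ is unimodal
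and $q(0)>0$. In Model~B it is also continuous, because the convolution of a
bounded function with a density is continuous. Hence $\{q>0\}=\{|e|<k\}$ for
some $k\in\X_{>0}\cup\{\infty\}$. Lemma~\ref{lem:kalman} gives
$C_\beta(f^{(k)},g^*;\lambda)=\rho$ and Part~1. Lemma~\ref{lem:lower} gives
Part~2.
\end{IEEEproof}

\section{Proofs of results for the two trade-offs}\label{sec:tradeoffs}

We drop the indices $\beta$ and $\kappa$ when they are clear from the context.

\subsection{Proof of Proposition~\ref{prop:renewal}}

The error process regenerates at each transmission. For $\beta<1$, let
$\gamma=\EXP_0\beta^\tau=1-(1-\beta)M(0)$. Summing over cycles gives
$D=(1-\beta)L(0)/(1-\gamma)$ and $N=(1-\beta)\gamma/(1-\gamma)$, which are the
stated formulas. For $\beta=1$, they are the renewal-reward theorem.

Let $\pi_n(e)=\PR_e(\tau>n)$. Since $\pi_0=1$ and $\pi_{n+1}=\B(\sigma\pi_n)$,
each $\pi_n$ is unimodal by (P2). This and the Markov property give
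\begin{equation}\label{eq:tail}
  M(e)\le M(0),\qquad \pi_{jn}(0)\le\pi_n(0)^j .
\end{equation}
Each $\pi_n(0)=\EXP_0\prod_{t=1}^n\sigma(X_t)$ is increasing and continuous in
$\kappa$; in Model~B, this uses that $X_t$ has no atoms for $t\ge1$.

Consider the series $M(0)=\sum_n\beta^n\pi_n(0)$ near a given $\kappa$. If
$\beta<1$, or if $\pi_n(0)<1$ for some $n$, it converges uniformly near
$\kappa$, by~\eqref{eq:tail}. Otherwise all its terms equal $1$ at $\kappa$,
and $M(0)$ tends to $\infty$ as $\kappa$ is approached. In either case
$1/M(0)$ is continuous. The same argument applies at the ends of the range of
$\kappa$. There $\pi_n(0)$ tends to $\PR(W_0=0)^n$ and to $1$, so $N$ tends to
$\alpha_c$ and to $0$, respectively.

\subsection{Proof of Theorem~\ref{thm:costly}}

Fix $k\in\X_{>0}$ with $M^{(k)}_\beta(0)<\infty$. We construct a potential with
$q(k)=0$ and $H(0)=\lambda^{(k)}_\beta$.

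Let $\beta<1$. Take $H_r$ from the proof of Lemma~\ref{lem:exist}, and put
$q_r=r-d+\beta\B H_r$. The contraction defining $H_r$ is monotone in both $v$
and $r$, so $H_r$ increases with $r$. Thus $q_r(k)$ is continuous and strictly
increasing in $r$. It is negative at $r=0$ and non-negative at $r=d(k)$, so it
has a unique zero $r\in(0,d(k)]$. Since $q_r$ is unimodal, this zero increases
with $k$, and so does $H_r(0)\ge r>0$.

At this zero, $H=\sigma q$, and hence $q=r-d+\beta\B(\sigma q)$. Conditioning on
the first step gives $L=d+\beta\B(\sigma L)$ and $M=1+\beta\B(\sigma M)$. So
$rM-L$ satisfies the same equation as $q$. Both functions are bounded where
$\sigma=1$, and contraction gives $q=rM-L$. Now $q(k)=0$ gives $r=L(k)/M(k)$,
and therefore $H(0)=q(0)=\lambda^{(k)}_\beta$.

As $\beta\uparrow1$, the functions $L_\beta$ and $M_\beta$ increase to $L_1$
and $M_1$. If $M_1(0)<\infty$, these limits are finite by~\eqref{eq:tail} and
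the bound $L(e)\le d(e)+d(k)M(0)$. Then $r$ converges to $L_1(k)/M_1(k)>0$, and
$q$ converges pointwise, while $0\le H\le d(k)M_1(0)$. Bounded convergence
gives the required potential for $\beta=1$. Monotonicity in $k$ passes to the
limit.

Since $q$ is unimodal and $q(k)=0$, any rule that is silent for $|e|<k$ and
transmits for $|e|>k$ meets the condition of Lemma~\ref{lem:kalman}. By
Lemma~\ref{lem:lower}, it is optimal at $\lambda^{(k)}_\beta$. This covers
$f^{(k)}$ and, in Model~A, every $f^{(\kappa)}$ with $\kappa\in[k,k+1]$.

\subsubsection{Proof of Part~1)}
Equating the costs of $f^{(k)}$ and $f^{(k+1)}$ gives the identity. Costs are
affine in $\lambda$, so the values of $\lambda$ at which $f^{(k)}$ is optimal
form an interval. This interval contains $\lambda^{(k)}_\beta$ and
$\lambda^{(k-1)}_\beta$. For $k=1$, the latter holds because $D^{(1)}=0$.

\subsubsection{Proof of Part~2)}
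The function $l\mapsto D^{(l)}+\lambda^{(k)}_\beta N^{(l)}$ has a minimum at
$l=k$.

\subsubsection{Proof of Part~3)}
Let $f^{(l)}$ be optimal at $\lambda$. Any $f^{(\kappa)}$ with $N^{(\kappa)}>0$
is optimal at some $\lambda^{(k)}_\beta<\lambda$. Adding the two optimality
inequalities gives $N^{(l)}\le N^{(\kappa)}$. By
Proposition~\ref{prop:renewal}, $N^{(l)}=0$. By the formula for $N^{(l)}$
and~\eqref{eq:tail}, $f^{(l)}$ almost surely never transmits.

\subsection{Proof of Theorem~\ref{thm:constrained}}

For every feasible pair and every $\lambda>0$, we have
$D_\beta(f,g)\ge C^*_\beta(\lambda)-\lambda\alpha$.

If $\alpha\ge\alpha_c$, transmitting whenever $E_t\ne0$ is feasible and has zero
distortion. Letting $\lambda\downarrow0$ gives~\eqref{eq:dual}.

If $\alpha<\alpha_c$, Proposition~\ref{prop:renewal} provides a $\kappa$ with
$N^{(\kappa)}=\alpha$. Put $k=\lfloor\kappa\rfloor$ in Model~A and $k=\kappa$ in
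Model~B. Then $M^{(k)}(0)\le M^{(\kappa)}(0)<\infty$, and
Theorem~\ref{thm:costly} gives
\[
  D^{(\kappa)}=C^*_\beta(\lambda^{(k)}_\beta)-\lambda^{(k)}_\beta\alpha .
\]
So the lower bound is attained, which proves optimality and~\eqref{eq:dual}. In
Model~A, the same $k$ serves for all $\alpha$ between $N^{(k+1)}$ and
$N^{(k)}$. Hence $D^*_\beta$ is affine on that interval.

\section{Proof of results for Example~\ref{ex}}\label{sec:proof-example}

Since $|W_0|<|a|$, the equation $ae+W_0=0$ forces $e=W_0=0$. Take $r=1$ and
$H=\lambda\IND\{e=0\}$. Then $q(e)=0$ for $e\ne0$, and
$q(0)=1+\beta\lambda/\nu=\lambda$. So $(r,H)$ is a potential.
Lemma~\ref{lem:kalman} does not require (G), and it gives
\[
  \min_fC_\beta(f,g^*;\lambda)=\rho=1-(1-\beta)\lambda .
\]

Now let the sensor transmit at times $3,6,9,\dots$ For $t=0,3,6,\dots$, use the
estimates
\[
  \hat X_t=X_t,\qquad \hat X_{t+1}=aX_t,\qquad \hat X_{t+2}=a^2X_t+1 .
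\]
The second estimate is correct with probability $1/\nu$. The third is correct
when $aW_t+W_{t+1}=1$. This happens for two pairs of values, namely
$(aW_t,W_{t+1})=(0,1)$ and $(|a|,1-|a|)$, so it has probability $2/\nu^2$. The
cost of this pair of strategies is
\[
  C=\frac{\beta(1-1/\nu)+\beta^2(1-2/\nu^2)+\beta^3\lambda}{1+\beta+\beta^2}.
\]
Put $z=\beta/\nu\le1/3$, so that $\lambda=1/(1-z)$. Then
\[
  (1+\beta+\beta^2)(C-\rho)=\lambda-1-z-2z^2=\frac{z^2}{1-z}-2z^2<0 .
\]
This proves Proposition~\ref{prop:counter}. It also follows that $g^*$ is not
optimal for Problem~\ref{P2} when $\alpha$ is the transmission rate of this
pair.

\section{Conclusion}

Joint optimality of the Kalman-like estimator and a constant threshold follows
from one backward induction on the sensor's gain from silence. Working with
this gain removes the need to compare beliefs or to construct a symmetric
substitute for a given transmitter. The sensor's option to transmit is just a
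positive part, and it is handled by discarding part of the set $A$ in
Lemma~\ref{lem:lower}. The resulting bound is uniform in the horizon, so it
serves the discounted and the average criteria at once.

Condition (G) enters only through the change of variables at the end of
Lemma~\ref{lem:conv}. On the integers, a gain $|a|\ge2$ leaves gaps, and the
most likely state need no longer be the linear prediction. We do not determine
the jointly optimal strategies for those sources.

\begin{thebibliography}{99}

\bibitem{XH}
Y.~Xu and J.~P. Hespanha, ``Optimal communication logics in networked control
systems,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2004.

\bibitem{CM}
J.~Chakravorty and A.~Mahajan, ``Fundamental limits of remote estimation of
autoregressive Markov processes under communication constraints,'' \emph{IEEE
Trans. Autom. Control}, vol.~62, no.~3, 2017. arXiv:1505.04829.

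\bibitem{HMY}
B.~Hajek, K.~Mitzel, and S.~Yang, ``Paging and registration in cellular
networks: Jointly optimal policies and an iterative algorithm,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~2, 2008. arXiv:cs/0702102.

\bibitem{LM}
G.~M. Lipsa and N.~C. Martins, ``Remote state estimation with communication
costs for first-order LTI systems,'' \emph{IEEE Trans. Autom. Control},
vol.~56, no.~9, 2011.

\bibitem{NBTV}
A.~Nayyar, T.~Ba\c{s}ar, D.~Teneketzis, and V.~V. Veeravalli, ``Optimal
strategies for communication and remote estimation with an energy harvesting
sensor,'' \emph{IEEE Trans. Autom. Control}, vol.~58, no.~9, 2013.
arXiv:1205.6018.

\bibitem{CM2}
J.~Chakravorty and A.~Mahajan, ``Remote estimation over a packet-drop channel
with Markovian state,'' arXiv:1807.09706, 2018.

\bibitem{DSB}
M.~Dutta, R.~Singh, and S.~Bhatnagar, ``Jointly optimal policies for remote
estimation of autoregressive Markov processes over time-correlated fading
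channel,'' arXiv:2512.21630, 2025.

\bibitem{MH}
A.~Molin and S.~Hirche, ``Event-triggered estimation of linear systems: An
iterative algorithm and optimality properties,'' arXiv:1203.4980, 2012.

\bibitem{EKE}
A.~Y. Etcibasi, C.~E. Koksal, and E.~Ekici, ``Separation is optimal for LQR
under intermittent feedback,'' arXiv:2603.27833, 2026.

\bibitem{Riesz}
F.~Riesz, ``Sur une in\'egalit\'e int\'egrale,'' \emph{J. London Math. Soc.},
vol.~5, pp.~162--168, 1930.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd~ed.
Cambridge University Press, 1952.

\bibitem{BTK}
N.~G. de~Bruijn, C.~van Ebbenhorst Tengbergen, and D.~Kruyswijk, ``On the set
of divisors of a number,'' \emph{Nieuw Arch. Wiskunde}, vol.~23, pp.~191--193,
1951.

\bibitem{MWW}
M.~Madiman, L.~Wang, and J.~O. Woo, ``Majorization and R\'enyi entropy
inequalities via Sperner theory,'' arXiv:1712.00913, 2017.

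\bibitem{Gittins}
J.~C. Gittins, ``Bandit processes and dynamic allocation indices,'' \emph{J.
Roy. Statist. Soc. B}, vol.~41, no.~2, 1979.

\bibitem{Whittle}
P.~Whittle, ``Restless bandits: Activity allocation in a changing world,''
\emph{J. Appl. Probab.}, vol.~25A, 1988.

\bibitem{OS}
T.~Z. Ornee and Y.~Sun, ``Remote estimation of Gauss-Markov processes over
multiple channels: A Whittle index policy,'' arXiv:2305.04809, 2023.

\end{thebibliography}

\end{document}
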